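\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Natural density of points]
{Natural density of points with maximal arithmetic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ord}{ord}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bx}{\mathbf{x}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notation}{Notation and Conventions}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
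The arithmetic degree of a point under a dominant rational self-map is at most the first dynamical degree, and equality is expected at typical points.
We prove equality at $100\%$ of the integral points and $100\%$ of the rational points for every polynomial automorphism with $\lambda_1^2>\lambda_2$, in any dimension and over any number field other than $\Q$.
The field $\Q$ is allowed if no fibration is preserved, and for the other fields the condition $\lambda_1^2>\lambda_2$ is unnecessary in dimension at most four.
For an arbitrary dominant rational self-map of a unirational variety, we find one number field over which the arithmetic degree comes arbitrarily close to the dynamical degree on a proportion of the points as near to one as we wish.
On an arbitrary variety, points of bounded degree come arbitrarily close.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

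\section{Introduction}\label{sec_intro}
Consider a dominant rational self-map $f$ of a projective variety $X$ over a number field $K$.
The \textit{first dynamical degree} $\delta_f=\lambda_1(f)$ is the growth rate of the degrees of the iterates of $f$, and the \textit{arithmetic degree} $\alpha_f(x)$ is the growth rate of the heights along the orbit of a point $x$.
These invariants, and the higher dynamical degrees $\lambda_i(f)$, are defined in Section \ref{sec_prelim}.
The second rate never exceeds the first (Theorem \ref{thm_mat}), and the central problem of the subject is to decide when they agree.

\begin{conj}[Kawaguchi--Silverman \cite{KS16}]\label{conj_ks}
If the orbit of $x \in X(\overline K)$ is well defined and Zariski dense, then $\alpha_f(x)=\delta_f$.
\end{conj}

For polynomial automorphisms, the conjecture is known for regular automorphisms \cite{KS14} and when $\lambda_1>\lambda_2$ (combine \cite{MW24} with \cite{BGT10}).
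In both cases, exactly one of the values $\lambda_i/\lambda_{i-1}$ is at least $1$.
When there are several such values, each of them is a candidate for $\alpha_f(x)$.

\begin{ex}
The automorphism $f(x,y,z)=(y,z,x+z^2-y^3)$ has $\lambda_1=2$ and $\lambda_2=3$.
By Theorem \ref{thm_mat}, a dense orbit has arithmetic degree $2$ or $3/2$.
To exclude $3/2$ at an integral point, one has to rule out an unending chain of large cancellations between squares and cubes of integers.
We do not know how to do this for all points.
\end{ex}

Sano and Shibata \cite{SS20} asked instead for \textit{many} points with $\alpha_f(x)=\delta_f$, preferably over a single number field.
For morphisms of projective varieties they constructed a Zariski dense set of such points with pairwise disjoint orbits.
They obtained these points over one number field for morphisms of unirational and abelian varieties, and for some polynomial maps of $\A^2$.
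For a general rational map, the best result we know of is due to Matsuzawa and Xie \cite{MX25}: for each $\beta<\delta_f$, the algebraic points of arithmetic degree greater than $\beta$ are dense.
The field of definition of their points depends on $\beta$.
We study the following sharper problem.

\begin{ques}\label{ques_main}
Over a fixed number field, what proportion of the points have maximal arithmetic degree?
\end{ques}

We say that a self-map of $\A^N$ \textit{preserves no fibration} if $\overline K(x_1,\ldots,x_N)$ has no stable subfield whose transcendence degree over $\overline K$ lies strictly between $0$ and $N$.
Recall that $\lambda_1^2 \geq \lambda_2$ for every map.
Here is our main theorem.

\begin{thm}\label{thmA}
Let $f$ be a polynomial automorphism of $\A^N_K$ with $\delta_f>1$.
Assume one of the following.
\begin{itemize}
\item[(a)] $\lambda_1(f)^2>\lambda_2(f)$ and $K \neq \Q$.
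\item[(b)] $\lambda_1(f)^2>\lambda_2(f)$ and $f$ preserves no fibration.
\item[(c)] $N \leq 4$ and $K \neq \Q$.
\end{itemize}
Then the points $x$ with $\alpha_f(x)=\delta_f$ have density one in $\OO_K^N$, and also in $\A^N(K)$.
\end{thm}

Nothing is assumed about the Zariski closures of orbits.
In particular, Conjecture \ref{conj_ks} would not directly give Theorem \ref{thmA}, since it concerns only dense orbits.
With no hypothesis on $f$ or $N$, we obtain equality up to an arbitrarily small error.

\begin{thm}\label{thmB}
Let $f$ be a polynomial automorphism of $\A^N_K$ with $\delta_f>1$, where $K \neq \Q$.
For every $\beta<\delta_f$, the points $x$ with $\underline\alpha_f(x) \geq \beta$ have density one in $\OO_K^N$, and also in $\A^N(K)$.
\end{thm}

Next we turn to arbitrary rational maps.

\begin{defn}
A set $T \subset X(\overline K)$ contains \textit{densely many points with almost maximal arithmetic degree} if, for every $\beta<\delta_f$, it has a Zariski dense subset whose points have well defined, pairwise disjoint orbits and satisfy $\underline\alpha_f(x) \geq \beta$.
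\end{defn}

\begin{thm}\label{thm_unirat}
Let $X$ be a projective variety over $K$ with a dominant rational map $\phi: \A^r_K \dashrightarrow X$.
Let $f: X \dashrightarrow X$ be a dominant rational map with $\delta_f>1$, and let $0<\eta<1$.
Then there are a finite extension $L \supset K$ and a set $E \subset \OO_L^r$ of density at least $1-\eta$ with the following property.
For every $\beta<\delta_f$ and all $a \in E$ outside a set of density zero, the orbit of $\phi(a)$ is well defined and $\underline\alpha_f(\phi(a)) \geq \beta$.
Moreover, $X(L)$ contains densely many points with almost maximal arithmetic degree.
\end{thm}

\begin{thm}\label{thm_gen}
Let $X$ be a projective variety over $K$ and $f: X \dashrightarrow X$ a dominant rational map with $\delta_f>1$.
Then there is an integer $D$ such that the set $\{x \in X(\overline K) \mid [K(x):K] \leq D\}$ contains densely many points with almost maximal arithmetic degree.
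\end{thm}

\begin{rem}
The point of the last two theorems is that $L$, $E$ and $D$ are independent of $\beta$.
We do not prove that $\delta_f$ is attained in Theorems \ref{thmB}, \ref{thm_unirat} and \ref{thm_gen}, and we do not prove Conjecture \ref{conj_ks}.
\end{rem}

As in \cite{MW24} and \cite{MX25}, a recursive inequality of Xie shows that an orbit whose height starts to grow quickly keeps doing so as long as it avoids a certain closed set, which depends on $\beta$.
We show that almost all orbits in one fixed $p$-adic disc avoid any given closed set forever.
The reason is that the closure of an orbit has dimension at most one over $\Q_p$, while a hypersurface has codimension at least two over $\Q_p$ at a place of local degree at least two.
A similar count underlies Chabauty's method over number fields \cite{Sik13}.
To reach exact equality, we prove that $\delta_f$ is an isolated value of the arithmetic degree.
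Some argument is needed here, as a birational map can have infinitely many arithmetic degrees \cite{LS20}.

Section \ref{sec_prelim} contains the notation and the results that we quote.
Section \ref{sec_gen} proves the avoidance lemma and Theorem \ref{thm_gen}, and Section \ref{sec_unirat} proves Theorem \ref{thm_unirat}.
The isolation of $\delta_f$ is the subject of Section \ref{sec_gap}.
Theorems \ref{thmA} and \ref{thmB} are deduced in Section \ref{sec_aut}.

\section{Preliminaries}\label{sec_prelim}

\begin{notation}
\leavevmode
\begin{itemize}
\item Varieties are geometrically integral, and $K$ is a number field.
Pull-backs by rational maps and their intersection numbers are taken on a birational model where all the maps involved are morphisms.

\item Let $f$ be a dominant rational self-map of a projective variety $X$ of dimension $d$, and let $H$ be ample.
Put
$$\deg_i(f)=(H^{d-i} \cdot (f^*H)^i), \qquad \lambda_i(f)=\lim_{n \to \infty}\deg_i(f^n)^{1/n}.$$
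Put $\mu_i(f)=\lambda_i(f)/\lambda_{i-1}(f)$ and $\mu_{d+1}(f)=0$.
These limits are birational invariants, and $\delta_f=\mu_1 \geq \mu_2 \geq \cdots \geq \mu_d$ (see \cite{Dan20}).

\item $X_f$ is the set of points whose forward orbit $O_f(x)$ is well defined.
We write $h \geq 1$ for a logarithmic height associated to $H$.
For $x \in X_f(\overline K)$, the numbers $\underline\alpha_f(x)$ and $\overline\alpha_f(x)$ are the lower and upper limits of $h(f^n(x))^{1/n}$, and $\alpha_f(x)$ is their common value if they agree.
There is a constant $C$ with
\begin{equation}\label{eq_trivial}
h(f(y)) \leq Ch(y) \quad \text{wherever $f$ is defined.}
\end{equation}
For maps of $\A^N$ we take $X=\PP^N$.

\item For a number field $L$, let $\OO_L^r(B)$ be the set of $a \in \OO_L^r$ whose coordinates have all their conjugates of absolute value at most $B$.
The \textit{density} of a subset of $\OO_L^r$ is the limit of its proportion in $\OO_L^r(B)$.
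Density in $\A^N(K)$ is defined in the same way with the points of multiplicative height at most $B$.
\textit{Almost all} means all outside a set of density zero.

\item For a finite place $v$, we write $\OO_v$ for the ring of integers of the completion.
A \textit{null set} is a set of measure zero.
\end{itemize}
\end{notation}

The density of a set defined by finitely many congruences is the product of its local measures.
A closed null subset of $\OO_v^r$ is covered by finitely many residue classes of arbitrarily small total measure, so it meets $\OO_L^r$ in a set of density zero.
This applies in particular to proper Zariski closed subsets.

We now list the results that we use.

\begin{thm}[{\cite{Mat20}, \cite[Proposition 3.11]{JSXZ24}, \cite{Mat25}}]\label{thm_mat}
Let $x \in X_f(\overline K)$, with $\dim X \geq 1$.
\begin{itemize}
\item[(1)] We have $\overline\alpha_f(x) \leq \delta_f$.
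\item[(2)] If $O_f(x)$ is infinite and meets every proper closed subset in a finite set, then $\alpha_f(x)$ exists and equals $\mu_i(f)$ for some $i$.
\end{itemize}
\end{thm}

\begin{thm}[Siu, cf.~{\cite[Theorem 2.2.15]{Laz04}}]\label{thm_siu}
Let $P,Q$ be nef $\R$-Cartier divisors on a projective variety of dimension $d$.
If $(P^d)>d(P^{d-1} \cdot Q)$, then $P-Q$ is big.
\end{thm}

\begin{thm}[{\cite[Section 3]{Xie24}}, cf.~{\cite[Section 3]{MX25}}]\label{thm_xie}
Let $X$ be normal, $1 \leq i \leq d$, and $0<\gamma<\mu_i$.
Then
$$(f^{2l})^*H+(\mu_i\mu_{i+1})^lH-\gamma^l(f^l)^*H$$
is big for all large $l$.
\end{thm}

\begin{thm}[{\cite[Theorem 1]{DF21}}]\label{thm_df}
If $X$ is normal and $\lambda_1(f)^2>\lambda_2(f)$, then $\deg_1(f^n)/\lambda_1(f)^n$ has a finite positive limit.
\end{thm}

\begin{thm}[{\cite[Th\'eor\`eme 8]{Ser81}}]\label{thm_serre}
If $W \subset \A^n_{\Q_p}$ is closed of dimension $w$, then $W(\Q_p) \cap \Z_p^n$ meets $O(p^{kw})$ residue classes modulo $p^k$.
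\end{thm}

\begin{thm}[\cite{Eke91}]\label{thm_eke}
Let $Y \subset \A^n_\Z$ be a closed subscheme whose generic fiber has codimension at least two.
The set of $a \in \Z^n$ that reduce into $Y$ modulo some prime $p>M$ has upper density tending to $0$ as $M \to \infty$.
\end{thm}

The last theorem determines the height of a typical value of a rational map.

\begin{lem}\label{lem_typical}
Let $\psi: \A^r_L \dashrightarrow \PP^M$ be given by polynomials $F_0,\ldots,F_M$ over $\OO_L$, coprime over $L$, of maximal degree $e$.
For each $\varepsilon>0$, the proportion of $a \in \OO_L^r(B)$ with $|h(\psi(a))-e\log B| \leq \varepsilon\log B$ tends to $1$.
\end{lem}

\begin{proof}
Let $\mathfrak g(a)$ be the ideal generated by the $F_i(a)$.
Then
$$[L:\Q]\,h(\psi(a))=\sum_{\sigma: L \to \mathbb C}\log\max_i|\sigma F_i(a)|-\log N\mathfrak g(a)+O(1).$$
The zero set of a nonzero form of degree $e$ is closed and null at each archimedean place.
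So, after discarding an arbitrarily small proportion of the $a$, each term of the sum is $e \log B+O(1)$.

Choose a $\Z$-basis of $\OO_L$ and put $n=r[L:\Q]$.
In the resulting coordinates the $F_i$ cut out a subscheme of $\A^n_{\OO_L}$, and Theorem \ref{thm_eke} applies to its image in $\A^n_\Z$.
Thus, apart from another small proportion, $\mathfrak g(a)$ is supported on a fixed finite set of primes.
At each of them the common zero set of the $F_i$ is closed and null, so the exponents in $\mathfrak g(a)$ are bounded apart from a third small proportion.
\end{proof}

\begin{defn}
Let $p$ be an odd prime and $F \supset K$ a finite extension of $\Q_p$, with ring of integers $\OO$.
A \textit{stable disc of period $m$} is a compact open set $\Omega \subset X_f(F)$ of smooth points, with rational functions $t=(t_1,\ldots,t_d)$ on $X_F$, such that the following hold.
\begin{itemize}
\item[(1)] $t$ is regular on $\Omega$ and gives an analytic isomorphism $\Omega \to \OO^d$.
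\item[(2)] $f$ is \'etale at every point of every $f^n(\Omega)$, and $f^m(\Omega) \subset \Omega$.
\item[(3)] In the coordinates $t$, we have $f^m(t)=t+pu(t)$ with $u \in \OO\langle t\rangle^d$.
\end{itemize}
Here $\OO\langle t\rangle$ is the ring of power series over $\OO$ whose coefficients tend to zero.
\end{defn}

By (3), the map $g=f^m$ is an isometry of $\Omega$, so it is bijective and preserves the measure.
If a map has the form $t+p^ju(t)$ with $j \geq 1$, its $i$-th iterate is congruent to $t+ip^ju(t)$ modulo $p^{2j}$.
Hence
\begin{equation}\label{eq_cong}
g^{p^k}(t) \equiv t \pmod{p^k} \qquad (k \geq 0).
\end{equation}
The next lemma is essentially contained in \cite{Ame11} and \cite{BGT10}.

\begin{lem}\label{lem_disc}
\leavevmode
\begin{itemize}
\item[(1)] Every dominant rational map $f: X \dashrightarrow X$ has a stable disc $\Omega$ over a field $F$ with $[F:\Q_p] \geq 2$.
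Given a dominant $\phi: \A^r \dashrightarrow X$, we can also arrange that $\phi$ is defined on a residue class $\Delta \subset \OO^r$ and maps it into $\Omega$.
\item[(2)] Let $f$ be a polynomial automorphism of $\A^N_K$.
Call a finite place $v$ \emph{good} if $v \nmid 2$ and the coefficients of $f$ and $f^{-1}$ lie in $\OO_v$.
If $v$ is good, then $\OO_v^N$ is a finite union of stable discs with a common period.
\end{itemize}
\end{lem}

\begin{proof}
(1) Choose a dense smooth open set $U$, contained in the image of $\phi$, on which $f$ is \'etale.
Spread everything out, and take an odd unramified prime of $K$ at which these properties persist and the fiber of $U$ is geometrically irreducible.
By Hrushovski's theorem (see \cite{Ame11}), the reduction of $f$ has a periodic point $o \in U(\overline{\mathbb F}_p)$ whose cycle stays in $U$.
Choose $F$ unramified of degree at least two over $\Q_p$, so large that $o$ and a preimage of $o$ under $\phi$ are rational over the residue field.
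Let $\Omega$ and $\Delta$ be their residue classes.

The completed local ring of the model at $o$ is $\OO[[y_1,\ldots,y_d]]$ for suitable regular functions $y_i$.
An iterate of $f$ acts on it by an automorphism, and a further iterate $f^m$ acts trivially on the finite quotient by $(p,y_1,\ldots,y_d)^2$.
Now take $t_i=y_i/p$.

(2) Since $f$ permutes the points of $\A^N$ over the finite ring $(\OO_v/p^2)[\epsilon]/(\epsilon^2)$, some $f^m$ fixes all of them.
For $a \in \OO_v^N$, Taylor's formula then gives $(f^m(a+pt)-a)/p \equiv t \pmod p$.
So $a+p\OO_v^N$ is a stable disc.
\end{proof}

\section{General case}\label{sec_gen}
In this section and the next, $f: X \dashrightarrow X$ is dominant with $\delta_f>1$.
All orbits that we construct stay in the smooth locus, so we may assume that $X$ is normal.
We begin with the avoidance lemma.

\begin{lem}\label{lem_key}
Let $\Omega$ be a stable disc over $F$ and put $e=[F:\Q_p]$.
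\begin{itemize}
\item[(1)] Let $W \subset X_F$ be closed of codimension at least $c$, where $ce \geq 2$.
The points of $\Omega$ whose orbit meets $W$ lie in a closed null set.
\item[(2)] Let $e \geq 2$ and $y \in \Omega$.
The points of $\Omega$ whose orbit meets $O_f(y)$ lie in a closed null set.
\end{itemize}
\end{lem}

\begin{proof}
Identify $\Omega$ with $\OO^d$, and put $g=f^m$, where $m$ is the period.

(1) Let $T$ be the set of $x \in \Omega$ with $f^j(x) \in W$ for some $0 \leq j<m$.
As $f^j$ is \'etale on $\Omega$ and the coordinates are rational functions, $T$ lies in a closed subset of $\A^d_F$ of dimension at most $d-c$.
Its restriction of scalars to $\Q_p$ has dimension at most $e(d-c)$.
By Theorem \ref{thm_serre}, the set $T+p^k\OO^d$ has measure $O(p^{-kce})$.
Hence the compact set
$$\Sigma_k=\bigcup_{0 \leq n<p^k}g^{-n}(T+p^k\OO^d)$$
has measure $O(p^{k(1-ce)})$, which tends to zero.
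If $O_f(x)$ meets $W$, then $g^n(x) \in T$ for some $n$, and \eqref{eq_cong} shows that $x \in \Sigma_k$ for every $k$.
So $\bigcap_k\Sigma_k$ is the required set.

(2) If the orbits meet, then $g^n(x) \in O_f(y)$ for all large $n$.
Since $x=\lim_k g^{p^k}(x)$, the point $x$ lies in the closure of $O_f(y) \cap \Omega$.
This intersection is a union of at most $m$ orbits of $g$.
By \eqref{eq_cong}, its closure has measure at most $mp^{k(1-de)}$ for every $k$.
\end{proof}

Given $\beta>1$, $l \in \Z_{>0}$ and $c>0$, we say that $x \in X_f(\overline K)$ is \textit{$(\beta,l,c)$-fast} if
$$h(x) \geq c \quad \text{and} \quad h(f^l(x)) \geq \beta^lh(x).$$
The following consequence of Theorem \ref{thm_xie} is the mechanism used in \cite{MX25}.

\begin{lem}\label{lem_prop}
Let $\beta<\delta_f$ be sufficiently close to $\delta_f$.
For every large $l$ there is a proper closed set $V \subset X$ such that, for every large $c$, the following holds.
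If $x \notin V$ is $(\beta,l,c)$-fast, then so is $f^l(x)$.
Consequently, if $x$ is $(\beta,l,c)$-fast and $f^{lj}(x) \notin V$ for all $j \geq 0$, then $\underline\alpha_f(x) \geq \beta$.
\end{lem}

\begin{proof}
Let $i$ be the largest index with $\mu_i=\delta_f$, put $\nu=\mu_{i+1}$, and suppose that $\beta>\max\{1,\nu\}$.
Choose $\gamma$ with $\max\{\beta,\delta_f\nu/\beta\}<\gamma<\delta_f$.
The height of a big divisor is bounded below outside a proper closed set.
So for large $l$, Theorem \ref{thm_xie} gives $V$ and $c_0$ with
$$h(f^{2l}(x)) \geq \gamma^lh(f^l(x))-(\delta_f\nu)^lh(x)-c_0 \qquad (x \notin V).$$
If $c \geq c_0$ and $x$ is fast, the right-hand side is at least
$$\left(\gamma^l-(\delta_f\nu/\beta)^l-1\right)h(f^l(x)),$$
and the first factor exceeds $\beta^l$ for large $l$.
In the situation of the last assertion we get $h(f^{lj}(x)) \geq \beta^{lj}$ for all $j$, and \eqref{eq_trivial} handles the intermediate times.
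\end{proof}

All our statements become stronger as $\beta$ increases, so from now on we take $\beta$ close enough to $\delta_f$ for Lemma \ref{lem_prop} to apply.

\begin{proof}[Proof of Theorem \ref{thm_gen}]
Take a finite surjective morphism $\pi: X \to \PP^d$ and let $H=\pi^*\OO(1)$.
Let $\Omega$ and $F$ be as in Lemma \ref{lem_disc} (1).
Embed $\overline K$ in $\overline F$, and choose a finite extension $L \subset F$ of $K$ that is dense in $F$.
Put $D=[L:K]\deg\pi$.

Given $\beta$, choose $l,V,c$ as in Lemma \ref{lem_prop} with $\deg_1(f^l)>\beta^l(H^d)$.

\begin{claim}\label{claim_one}
Let $y_1,\ldots,y_k \in \Omega$, and let $Y \subset X$ be a proper closed set.
Then there is a point $x \in \Omega \setminus Y$ of degree at most $D$ over $K$ such that $\underline\alpha_f(x) \geq \beta$ and $O_f(x)$ meets no $O_f(y_i)$.
\end{claim}

Remove from $\Omega$ the set $Y$, the ramification locus of $\pi$, and the closed null sets that Lemma \ref{lem_key} attaches to $V$ and to the $y_i$.
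What remains is a nonempty open set $\Omega'$, and $\pi(\Omega')$ is open in $\PP^d(F)$.
For a general line $\ell$, the curve $C=\pi^{-1}(\ell)$ is geometrically integral and avoids the indeterminacy locus of $f^l$.
Since $L$ is dense in $F$, there is such a line defined over $L$ that meets $\pi(\Omega')$.
Thus $C \cap \Omega'$ contains infinitely many points of degree at most $D$.
Their heights tend to infinity by Northcott's theorem.
As they lie on the curve $C$, along them we have
$$\frac{h(f^l(x))}{h(x)} \longrightarrow \frac{(C \cdot (f^l)^*H)}{(C \cdot H)}=\frac{\deg_1(f^l)}{(H^d)}>\beta^l.$$
So one of them is $(\beta,l,c)$-fast, and Lemma \ref{lem_prop} proves the claim.

Following \cite[Lemma 3.1]{SS20}, we enumerate the proper closed subsets of $X$ and apply the claim to each in turn.
The points chosen form the required set.
\end{proof}

\section{Unirational varieties}\label{sec_unirat}
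On a unirational variety, almost every orbit has a fast start.

\begin{lem}\label{lem_start}
Let $L \supset K$ be finite and $\phi: \A^r_L \dashrightarrow X_L$ dominant.
\begin{itemize}
\item[(1)] Let $1<\beta<\delta_f$.
For every large $l$ and every $c$, almost all $a \in \OO_L^r$ with $\phi(a) \in X_f$ are mapped to $(\beta,l,c)$-fast points.
\item[(2)] Let $\Omega$ be a stable disc over a completion $L_v$, and let $\Sigma \subset \Omega$ be closed and null.
Then $\phi(a) \notin \Sigma$ for almost all $a \in \OO_L^r$.
\end{itemize}
\end{lem}

\begin{proof}
(1) After scaling we may assume that $H$ is very ample.
Let $M$ be the hyperplane class of $\PP^r$ and put $e_l=(M^{r-1} \cdot (f^l\phi)^*H)$, which is the degree of $f^l\phi$ in the sense of Lemma \ref{lem_typical}.
The class $e_0M-\phi^*H$ is effective.
Therefore
$$e_0^{d-1}e_l \geq (M^{r-d} \cdot (\phi^*H)^{d-1} \cdot (f^l\phi)^*H) \geq \deg_1(f^l),$$
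where the second inequality follows from the projection formula, because a general fiber of $\phi$ has degree at least one.
So $e_l>\beta^le_0>0$ for large $l$.
Apply Lemma \ref{lem_typical} to $\phi$ and $f^l\phi$.

(2) Let $Y \subset \A^r$ be a proper closed set outside which $\phi$ is a smooth morphism to the smooth locus of $X$.
A submersion pulls null sets back to null sets.
So the union of $Y$ and $\phi^{-1}(\Sigma)$ meets $\OO_v^r$ in a closed null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_unirat}]
Let $F,\Omega,\Delta$ be as in Lemma \ref{lem_disc} (1), and let $\kappa>0$ be the measure of $\Delta$.
Choose $s$ with $(1-\kappa)^s \leq \eta$.
By weak approximation and Krasner's lemma, there is a finite extension $L \supset K$ with distinct places $v_1,\ldots,v_s$ whose completions are $K$-isomorphic to $F$.
Let $E$ consist of the $a \in \OO_L^r$ that lie in $\Delta$ at one of these places at least.
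Its density is $1-(1-\kappa)^s$, and $\phi(E) \subset X_f(L)$.

Given $\beta$, choose $l,V,c$ so that both Lemma \ref{lem_prop} and Lemma \ref{lem_start} (1) apply.
For almost all $a \in E$ the point $\phi(a)$ is fast, and its orbit avoids $V$ by Lemma \ref{lem_key} (1) and Lemma \ref{lem_start} (2).
Thus $\underline\alpha_f(\phi(a)) \geq \beta$.

The $a$ that lie in $\Delta$ at $v_1$ have positive density.
By Lemma \ref{lem_key} (2), Claim \ref{claim_one} therefore holds with $x \in X(L)$, and the last assertion follows as before.
\end{proof}

\section{Invariant subvarieties}\label{sec_gap}
Our aim here is the following theorem.

\begin{thm}\label{thm_gap}
Let $f$ be a polynomial automorphism of $\A^N_K$ with $\delta_f>1$, and let $v$ be a good place.
Then $\alpha_f(x)$ exists for every $x \in K^N \cap \OO_v^N$, and only finitely many of its values exceed $\lambda_2(f)^{1/2}$.
If $\lambda_1(f)^2>\lambda_2(f)$ or $N \leq 4$, then there is $\beta<\delta_f$ such that none of its values lies in $[\beta,\delta_f)$.
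\end{thm}

We deduce it from a statement on the dynamical degrees of invariant subvarieties.
Its proof constructs an eigenvaluation.
Such valuations were introduced for $\A^2$ by Favre and Jonsson \cite{FJ07}, and were constructed for $\A^N$ with $\lambda_1^2>\lambda_2$ in \cite{DF21} and for affine surfaces in \cite{Abb23}.
We need them on subvarieties of unbounded degree, with a uniform bound on the period.

\begin{prop}\label{prop_finite}
Let $g$ be a polynomial automorphism of $\A^N_{\overline K}$.
There is a finite set $\mathcal A(g)$ with the following property.
Let $Z \subset \A^N_{\overline K}$ be a closed subvariety with $\dim Z \geq 2$ and $g(Z)=Z$.
If $g|_Z$ has no nonconstant invariant rational function and $\lambda_1(g|_Z)^2>\lambda_2(g|_Z)$, then $\lambda_1(g|_Z) \in \mathcal A(g)$.
\end{prop}

\begin{proof}
Put $k=\dim Z$, $R=\overline K[Z]$ and $\rho=\lambda_1(g|_Z)$.
Let $U \to Z$ be a $g$-equivariant resolution.
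Choose a smooth projective compactification $Y$ of $U$ that maps to $\PP^N$ and has simple normal crossing boundary $B_1 \cup \cdots \cup B_s$.
In Steps 1--3 we regard $g$ as an automorphism of $U$.

A \textit{degree function} is a map $w: R \setminus \{0\} \to \R$ such that $-w$ is a valuation, possibly trivial, that vanishes on $\overline K^*$.
We set $w(0)=-\infty$.
For a finite tuple $\bP=(P_1,\ldots,P_M)$ in $R$, put
$$w^+(\bP)=\max\{0,w(P_1),\ldots,w(P_M)\}.$$
Let $d_j=-\ord_{B_j}$ and
$$D_n(\bP)=\sum_j d_j^+(\bP \circ g^n)B_j.$$
This is the push-forward to $Y$ of $(g^n)^*M_\bP$, where $M_\bP$ is the pull-back of a hyperplane by $(1:P_1:\cdots:P_M)$.
The divisor $M_\bP$ is nef.
It is also big when $\bP$ is the tuple $\bx$ of coordinate functions.

\begin{step}
We show that, for $H$ ample on $Y$, the limit
\begin{equation}\label{eq_theta}
\theta(\bP)=\lim_{n \to \infty}\frac{(H^{k-1} \cdot D_n(\bP))}{(H^{k-1} \cdot D_n(\bx))}
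\end{equation}
exists, does not depend on $H$, and satisfies $\theta(\bP \circ g)=\rho\,\theta(\bP)$.

Let $M,M'$ be nef and big divisors on a model of $Y$, and put
$$a_n=(H^{k-1} \cdot (g^n)^*M), \qquad a'_n=(H^{k-1} \cdot (g^n)^*M').$$
Define $b_n,b'_n$ in the same way with a second ample divisor $H'$.
Of any two nef and big classes, a multiple of either dominates the other.
So by Theorem \ref{thm_df}, all four sequences lie between positive constant multiples of $\rho^n$.

Fix $\sigma$ with $\mu_2(g|_Z)<\sigma<\rho$, and fix $0<\varepsilon<1$.
Put $G=(g^n)^*M+\sigma^nH$.
Then $(G^k) \geq k\sigma^{n(k-1)}a_n$.
Since $\lambda_{j+1}(g|_Z) \leq \rho\,\mu_2(g|_Z)^j$, we also have
\begin{align*}
(G^{k-1} \cdot (g^n)^*M')
&=\sigma^{n(k-1)}\Big(a'_n+\sum_{j=1}^{k-1}O\big(\sigma^{-nj}\deg_{j+1}(g^n)\big)\Big)\\
&=\sigma^{n(k-1)}a'_n(1+o(1)).
\end{align*}
By Theorem \ref{thm_siu}, the class $G-(1-\varepsilon)(a_n/a'_n)(g^n)^*M'$ is big for large $n$.
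Pulling it back by $g^l$ and intersecting with $H'^{\,k-1}$ gives
$$\frac{b_{n+l}}{b'_{n+l}} \geq (1-\varepsilon)\frac{a_n}{a'_n}-C\Big(\frac{\sigma}{\rho}\Big)^n,$$
with $C$ independent of $n$ and $l$.
Thus $\liminf b_n/b'_n \geq \limsup a_n/a'_n$.
By the symmetry between $H$ and $H'$, the two ratios converge to the same limit.

Taking $M=M_\bP+M_\bx$ and $M'=M_\bx$ gives \eqref{eq_theta}.
Since $D_n(\bP \circ g)=D_{n+1}(\bP)$, the ratio of consecutive denominators in \eqref{eq_theta} converges, and its limit must be $\rho$.
The formula for $\theta(\bP \circ g)$ follows.
\end{step}

\begin{step}
We express $\theta$ by degree functions that are permuted by $g$.

Fix $H$, and put $m_j=(H^{k-1} \cdot B_j)>0$ and $A_n=(H^{k-1} \cdot D_n(\bx))$.
For nonzero $P \in R$, each $d_j(P \circ g^n)$ is at most a constant times $A_n$.
Moreover $\sum_j m_jd_j(P \circ g^n) \geq 0$, because $P \circ g^n$ has no pole on $U$.
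So the numbers $d_j(P \circ g^n)/A_n$ are bounded on both sides.
As $R$ is countable, there is a subsequence along which all the limits
$$w_j(P)=\lim d_j(P \circ g^n)/A_n$$
exist.
The $w_j$ are degree functions, and $\theta=\sum_j m_jw_j^+$.

Call a degree function $u$ \textit{active} if $u^+(\bx)>0$.
Otherwise $u \leq 0$ on $R$, and $u^+=0$.
Call two active functions \textit{proportional} if one is a positive multiple of the other.

\begin{claim}\label{claim_indep}
If $u_1,\ldots,u_r$ are active and pairwise non-proportional, then the functions $u_1^+,\ldots,u_r^+$ on the set of tuples are linearly independent.
\end{claim}

A general linear form $\ell$ in the coordinates has $u_i(\ell)>0$ for all $i$.
The maps $u_i/u_i(\ell)$ are distinct homomorphisms from the multiplicative monoid $R \setminus \{0\}$ to $\R$.
So they take pairwise distinct values $\tau_i$ at some $P$.
Multiplying $P$ by a power of $\ell$, we may assume that all $\tau_i$ are positive.
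For positive integers $a,b$ we have
$$u_i^+(P^b,\ell^a)=b\,u_i(\ell)\max\{\tau_i,a/b\}.$$
The functions $z \mapsto \max\{\tau_i,z\}$ on $\R_{>0}$ have their corners at distinct points, so they are linearly independent, also on $\Q_{>0}$.
This proves the claim.

Group the active $w_j$ into proportionality classes, and let $u_i$ be the sum of the $m_jw_j$ over the $i$-th class.
Then $\theta=u_1^++\cdots+u_r^+$, and $r \geq 1$ because $\theta(\bx)=1$.
Step 1 gives
$$\sum_i(u_i \circ g^*)^+=\sum_i(\rho u_i)^+.$$
As $g^*$ is an automorphism of $R$, the $u_i \circ g^*$ are again active and pairwise non-proportional.
By Claim \ref{claim_indep}, they are a permutation of the $\rho u_i$.
\end{step}

\begin{step}
We show that $r \leq k+1$.

Along our subsequence, $D_n(\bP)/A_n$ converges to
$$E(\bP)=\sum_jw_j^+(\bP)B_j=\sum_iu_i^+(\bP)E_i.$$
Here $E_i$ is a nonzero effective $\R$-divisor, independent of $\bP$, whose components are the $B_j$ of the $i$-th class.
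By Step 1, the divisor $E(\bP)-\theta(\bP)E(\bx)$ has degree zero against $H'^{\,k-1}$ for every ample $H'$.
Differentiating in $H'$ and using the Hodge index theorem, we see that it is numerically trivial.
Claim \ref{claim_indep} now gives $E_i \equiv E(\bx)$ for each $i$.
So the space of numerically trivial $\R$-divisors supported on $Y \setminus U$ has dimension at least $r-1$.

This dimension is the toric rank of the quasi-Albanese variety $\mathcal G$ of $U$ (see \cite{Iit76}).
Let $W \subset \mathcal G$ be the closure of the image of $U$, and let $\mathcal G_0$ be the identity component of its stabilizer.
Then $g$ induces an automorphism of $W/\mathcal G_0$.
This variety is of logarithmic general type \cite{Iit76}, so its automorphism group is finite \cite[Chapter 11]{Iit82}.
As $g|_Z$ has no nonconstant invariant function, $W/\mathcal G_0$ is a point.
Since the differences of points of $W$ generate $\mathcal G$, we get $W=\mathcal G$.
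Hence $r-1 \leq \dim\mathcal G \leq k$.
\end{step}

\begin{step}
Put $q=(N+1)!$.
By Steps 2 and 3, the active degree function $u=u_1$ satisfies $u \circ (g^q)^*=\rho^qu$.

For each $i$, the $N+1$ polynomials $x_i, x_i \circ g^q,\ldots,x_i \circ g^{Nq}$ on $\A^N$ satisfy a nonzero polynomial relation $\Psi_i$.
We choose $\Psi_i$ once and for all, independently of $Z$.
Pick $i$ with $u(x_i)>0$, and restrict the relation to $Z$.
The monomial with exponents $(a_0,\ldots,a_N)$ is nonzero in $R$, and its degree under $u$ is $u(x_i)\sum_j a_j\rho^{qj}$.
In a vanishing sum, the largest degree is attained at least twice.
Thus
$$\sum_{j=0}^N(a_j-b_j)\rho^{qj}=0$$
for two distinct exponent vectors $a,b$ of $\Psi_i$.
There are finitely many such equations, and we let $\mathcal A(g)$ be the set of their roots.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gap}]
Let $m$ be the period in Lemma \ref{lem_disc} (2), and put $g=f^m$.
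For $x \in K^N \cap \OO_v^N$, let $Z \subset \A^N_{\overline K}$ be the Zariski closure of $O_g(x)$.
Since $x$ lies in a stable disc and $p$ is odd, \cite[Theorem 1]{Poo14} shows that the coordinates of $g^n(x)$ are given by power series in $\OO_v\langle n\rangle$.
A nonzero series of this kind, over any finite extension of $K_v$, has finitely many zeros in $\Z_p$.
So every polynomial that does not vanish on $Z$ vanishes at $g^n(x)$ for only finitely many $n$.
It follows that $Z$ is irreducible and $g(Z)=Z$.

If $Z$ is a point, then $\alpha_f(x)=1$.
Otherwise Theorem \ref{thm_mat} (2) and \eqref{eq_trivial} show that $\alpha=\alpha_f(x)$ exists and
\begin{equation}\label{eq_alpha}
\alpha^m=\mu_i(g|_Z) \quad \text{for some $i$.}
\end{equation}
Assume from now on that $\alpha>1$.
Then $\dim Z \geq 2$.
The automorphism $g|_Z$ has a dense orbit, so it has no nonconstant invariant function.
We also have
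\begin{equation}\label{eq_restr}
\lambda_j(g|_Z) \leq \lambda_j(g) \qquad (1 \leq j \leq \dim Z).
\end{equation}
Indeed, $\deg_j(g^n|_Z)$ counts the points of $Z \cap \Lambda \cap g^{-n}(\Lambda')$ for general linear spaces $\Lambda,\Lambda'$ of codimensions $\dim Z-j$ and $j$.
By B\'ezout's inequality there are at most $\deg Z \cdot \deg_j(g^n)$ of them.

Suppose that $\alpha^2>\lambda_2(f)$; note that $\lambda_2(f) \geq 1$.
By \eqref{eq_restr},
$$\alpha^{2m}>\lambda_2(g|_Z) \geq \mu_2(g|_Z)^2.$$
So $i=1$ in \eqref{eq_alpha}, and Proposition \ref{prop_finite} gives $\alpha^m \in \mathcal A(g)$.
This proves the finiteness assertion, and with it the last assertion when $\lambda_1(f)^2>\lambda_2(f)$.

Finally let $N \leq 4$ and $1<\alpha<\delta_f$.
Write $\mu_j$ for $\mu_j(g|_Z)$.
In each of the following cases, $\alpha$ stays away from $\delta_f$ by an amount independent of $x$.

\vspace{0.1in}
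\underline{Case 1}: $Z=\A^N$.

\noindent Then \eqref{eq_alpha} allows at most $N$ values.

\vspace{0.1in}
\underline{Case 2}: $\alpha^m>\mu_2$.

\noindent Then $\alpha^m=\mu_1>\mu_2$, so $\alpha^m \in \mathcal A(g)$.
This includes the case $\dim Z=2$, where $\mu_1\mu_2=1$.

\vspace{0.1in}
\underline{Case 3}: $\dim Z=3$ and $\alpha^m \leq \mu_2$.

\noindent As $\mu_1\mu_2\mu_3=1$, we have $\mu_3 \leq 1$ and $\alpha^m=\mu_2$.
The inverse of $g|_Z$ has $\lambda_1=\mu_1\mu_2$ and $\lambda_2=\mu_1$, so $\mu_1\mu_2 \in \mathcal A(g^{-1})$.
By \eqref{eq_restr}, we have $\alpha^{2m} \leq \mu_1\mu_2<\delta_f^{2m}$.
Hence $\alpha^{2m}$ is at most the largest real element of $\mathcal A(g^{-1})$ below $\delta_f^{2m}$.
\end{proof}

\section{Polynomial automorphisms}\label{sec_aut}
Let $f$ be a polynomial automorphism of $\A^N_K$ with $\delta_f>1$, so that $N \geq 2$.
At a place of local degree one, Lemma \ref{lem_key} applies only in codimension at least two.
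Under hypothesis (b) of Theorem \ref{thmA}, heights take care of the hypersurfaces.

\begin{lem}\label{lem_codim}
Assume that $\lambda_1(f)^2>\lambda_2(f)$ and that $f$ preserves no fibration.
Let $\beta,l,V$ be as in Lemma \ref{lem_prop}, with $\beta>\lambda_2(f)/\delta_f$.
Then there are a closed set $W \subset \A^N_K$ of codimension at least two and an integer $n_0$ such that, for every large $c$, the following holds.
If $x \in \A^N(K)$ is $(\beta,l,c)$-fast, $O_f(x)$ avoids $W$, and $f^n(x) \notin V$ for $n \leq n_0$, then $f^{lj}(x) \notin V$ for all $j \geq 0$.
\end{lem}

\begin{proof}
The polynomials $P$ over $\overline K$ with $\limsup\deg(P \circ f^n)^{1/n}<\delta_f$, together with $0$, form an $f^*$-stable subalgebra $R_0$.
Suppose that it has transcendence degree $N$.
Then each coordinate $x_i$ satisfies a nontrivial equation $\sum_jQ_jx_i^j=0$ with $Q_j \in R_0$, and so $\deg(x_i \circ f^n) \leq \max_j\deg(Q_j \circ f^n)$.
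This contradicts the definition of $\delta_f$.
Since $f$ preserves no fibration, we conclude that $R_0=\overline K$.

Let $P$ be an irreducible polynomial that defines a component of $V_{\overline K} \cap \A^N$.
Then $V_n=\{P \circ f^n=0\}$ is an integral hypersurface.
Let $\widetilde V_n$ be its closure in the normalized graph of $f^n$, and let $H_0,H_n$ be the two pull-backs of the hyperplane class to the graph.
As $(\deg P)H_n-\widetilde V_n$ is effective, we have
$$(H_0^{N-1} \cdot \widetilde V_n)=\deg(P \circ f^n), \qquad
(H_0^{N-2} \cdot H_n \cdot \widetilde V_n) \leq \deg P \cdot \deg_2(f^n).$$
Now $\limsup\deg(P \circ f^n)^{1/n}=\delta_f$.
The same holds along the multiples of $l$, because one application of $f$ multiplies degrees by at most $\deg f$.
Since $\beta\delta_f>\lambda_2(f)$, Theorem \ref{thm_siu} shows that $\frac12\beta^nH_0-H_n$ is big on $\widetilde V_n$ for some positive multiple $n=n_P$ of $l$.
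So there is a proper closed set $W_P \subset V_n$ such that, for large $c$,
\begin{equation}\label{eq_slow}
h(f^n(y))<\beta^nh(y) \qquad (y \in V_n \setminus W_P,\ h(y) \geq c).
\end{equation}
Let $W$ be the union of the Galois conjugates of the $W_P$ and of the components of $V \cap \A^N$ of codimension at least two.
Let $n_0$ be an upper bound for the $n_P$.

Take $x$ as in the statement, and suppose that there is a least $j$ with $f^{lj}(x) \in V$.
Then $lj>n_0$, and $f^{lj}(x)$ lies on one of the hypersurfaces $\{P=0\}$.
With $n=n_P$, the point $y=f^{lj-n}(x)$ belongs to $V_n \setminus W_P$.
By Lemma \ref{lem_prop}, the points $x,f^l(x),\ldots,f^{lj}(x)$ are all fast.
Hence $h(y) \geq c$ and $h(f^n(y)) \geq \beta^nh(y)$, which contradicts \eqref{eq_slow}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
For integral points, let $r=N$ and let $\phi$ be the identity.
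For rational points, let $r=N+1$ and
$$\phi(a_0,\ldots,a_N)=(a_1/a_0,\ldots,a_N/a_0).$$
It suffices to prove the conclusions at $\phi(a)$ for almost all $a \in \OO_K^r$.
Indeed, by the finiteness of the class number and the unit theorem, there is a constant $C$ such that every point of $\PP^N(K)$ of absolute multiplicative height at most $B$ has coordinates in $\OO_K^{N+1}(CB)$.
By Schanuel's theorem \cite{Sch79}, the number of these points and the number of these vectors both have order $B^{(N+1)[K:\Q]}$.

Let $\eta>0$, and choose a good place $v$ whose residue field has more than $1/\eta$ elements.
If $K \neq \Q$, then infinitely many primes do not split completely in $K$, and we take $v$ of local degree at least two.
Let $E=\OO_K^r$ in the integral case, and let $E=\{a \mid a_0 \in \OO_v^*\}$ in the rational case.
Then $E$ has density at least $1-\eta$.
Moreover, $\phi(E)$ lies in $\OO_v^N$, which is a finite union of stable discs.

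Fix $\beta<\delta_f$ close to $\delta_f$, and choose $l,V,c$ so that Lemmas \ref{lem_prop} and \ref{lem_start} (1) apply.
Then $\phi(a)$ is fast for almost all $a \in E$.
If $K \neq \Q$, then Lemmas \ref{lem_key} (1) and \ref{lem_start} (2) show that almost all of these orbits avoid $V$.
Under hypothesis (b), the same two lemmas show that almost all of them avoid the set $W$ of Lemma \ref{lem_codim}.
The remaining condition of that lemma fails only on a proper Zariski closed set, so the lemma applies once $c$ is large.
In either case, Lemma \ref{lem_prop} gives
\begin{equation}\label{eq_final}
\underline\alpha_f(\phi(a)) \geq \beta \quad \text{for almost all $a \in E$.}
\end{equation}
As $\eta$ is arbitrary, this proves Theorem \ref{thmB}.

Under any of the hypotheses (a), (b), (c), Theorem \ref{thm_gap} provides $\beta<\delta_f$, depending on $v$, such that no point of $\phi(E)$ has its arithmetic degree in $[\beta,\delta_f)$.
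By \eqref{eq_final} and Theorem \ref{thm_mat} (1), we get $\alpha_f(\phi(a))=\delta_f$ for almost all $a \in E$.
Letting $\eta \to 0$ proves Theorem \ref{thmA}.
\end{proof}

\end{document}
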